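\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Riesz transforms and Hardy spaces for arbitrary potentials]
{Riesz transform characterization of Hardy spaces for Dunkl--Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B30; Secondary 42B20, 47D08, 35J10}
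\keywords{Dunkl operators, Schr\"odinger operators, Hardy spaces, Riesz transforms, domination of semigroups}

\begin{abstract}
We show that the Hardy space of $L=-\Delta_k+V$, defined by the heat maximal function, satisfies
\[
\|f\|_{H^1_L}\asymp\|f\|_{L^1(dw)}+\sum_{j=1}^N\|\widetilde R_jf\|_{L^1(dw)}
\]
for every locally integrable $V\ge0$, with constants independent of $V$. No covering by cubes and no condition on the size of the potential is needed. The same holds for every positive self-adjoint semigroup dominated by the Dunkl heat semigroup. The proof compares the maximal function of $e^{-tL}f$ with that of $e^{t\Delta_k}(-\Delta_k)^{1/2}L^{-1/2}f$. For classical Schr\"odinger operators we also obtain the characterization of $H^p_L$ for $N/(N+1)<p<1$, again for all nonnegative potentials.
\end{abstract}

\maketitle

\section{Introduction}

Fix a root system in $\R^N$ and a multiplicity function $k\ge0$, with measure $dw$ and Dunkl Laplacian $\Delta_k=\sum_jT_j^2$. Let
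\[
L=-\Delta_k+V,\qquad V\ge0,\quad V\in L^1_{\rm loc}(dw),
\]
and put $K_t=e^{-tL}$, $H_t=e^{t\Delta_k}$. The Hardy space $H^1_L$ is the set of $f\in L^1(dw)$ for which
\[
\|f\|_{H^1_L}=\Big\|\sup_{t>0}|K_tf|\Big\|_{L^1(dw)}<\infty .
\]
The question studied here is whether this space is described by the Riesz transforms $\widetilde R_j=\sqrt\pi\,T_jL^{-1/2}$.

For $V=0$ the answer is positive, by Stein and Weiss \cite{SW} and Fefferman and Stein \cite{FS} when $k=0$, and by Anker, Dziuba\'nski and Hejna \cite{ADzH} in general. For $k=0$ and arbitrary $V\ge0$, the Riesz transforms map $H^1_L$ into $L^1$ \cite{HLMMY}. The converse implication was obtained for several classes of potentials: reverse H\"older potentials \cite{DZ99}, compactly supported ones \cite{DP10}, Green bounded ones \cite{DZ14}, and potentials adapted to a covering by cubes \cite{DP11}. The last class contains all potentials when $N=1$. Other operators admitting such coverings are treated in \cite{KP}. In the Dunkl setting the harmonic oscillator is handled in \cite{He}. The closest result to ours is that of Hejna-\L y\.zwa \cite{HL}. It gives the characterization when $V\in L^2_{\rm loc}(dw)$ and there is a covering by cubes with three properties: comparability of neighbouring cubes (F), decay of the mass of $K_t$ at large times (D), and a local Kato-type bound for $V$ (K).

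We remove all of these hypotheses. Theorem~\ref{thm:main} asserts that, for every $V$ as above,
\[
\|f\|_{H^1_L}\asymp\|f\|_{L^1(dw)}+\sum_{j=1}^N\|\widetilde R_jf\|_{L^1(dw)},
\]
with constants that do not depend on $V$. To our knowledge this is new already for $k=0$ and $N\ge2$. The only property of $L$ that we need is $0\le K_t\le H_t$, so the theorem also covers the Dirichlet Laplacian of an arbitrary open set. When $k=0$ we extend the characterization to $N/(N+1)<p<1$ (Theorem~\ref{thm:Hp}).

The proof uses neither atoms nor localization. It is built on the operator $A=(-\Delta_k)^{1/2}L^{-1/2}$, which turns the Riesz transforms of $L$ into those of $\Delta_k$. Dziuba\'nski and Zienkiewicz \cite{DZ14} used $A$ to study $H^1_L$ for Green bounded potentials. Its boundedness on $L^1$ for all $V\ge0$ is due to Dziuba\'nski \cite{Dz}, and Mukherjee \cite{Mu} carried that argument to the Dunkl setting to obtain weak type estimates. The new step is the inequality
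\[
\Big\|\sup_{t>0}|K_tf-H_tAf|\Big\|_{L^1(dw)}\le C\|f\|_{L^1(dw)},
\]
valid for every integrable $f$, even when neither maximal function is integrable.

Sections~\ref{sec:prelim} and~\ref{sec:riesz} fix the setting, and Section~\ref{sec:results} states the results. Kernel estimates, the case $V=0$, and two auxiliary lemmas follow. The $H^1$ results are proved in Section~\ref{sec:proof} and the $H^p$ result in Section~\ref{sec:Hp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dunkl operators and their measure}

Let $R$ be a normalized root system in $\R^N$, with reflections $\sigma_\alpha$ and reflection group $G$, and let $k\ge0$ be a $G$-invariant function on $R$. Put
\[
dw(\x)=\prod_{\alpha\in R}|\langle\x,\alpha\rangle|^{k(\alpha)}d\x,\qquad
\mathbf N=N+\sum_{\alpha\in R}k(\alpha),\qquad \nu=\frac{\mathbf N}2,
\]
\[
T_jf(\x)=\partial_jf(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,
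\frac{f(\x)-f(\sigma_\alpha\x)}{\langle\alpha,\x\rangle}.
\]
The measure is $G$-invariant, and
\begin{equation}\label{eq:growth}
w(B(\x,r_2))\le C(r_2/r_1)^{\mathbf N}w(B(\x,r_1)),\qquad 0<r_1\le r_2 .
\end{equation}
We write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(dw)$, $\langle f,g\rangle=\int fg\,dw$, and $L_0=-\Delta_k$. The Hardy--Littlewood maximal operator of $dw$ is denoted by $\mathcal M$. The Dunkl transform $\mathcal F$ is unitary on $L^2(dw)$ and turns $T_j$ into multiplication by $i\xi_j$. See \cite{ADzH} for these facts. All our operators are real, so in proofs we take functions to be real-valued.

\subsection{The heat kernel}

The kernel $h_t$ of $H_t$ is positive and symmetric, and $\int h_t(\x,\y)\,dw(\x)=1$. By R\"osler's results \cite{R98,R99},
\begin{equation}\label{eq:Rosler}
h_t(\x,\y)=c\,t^{-\nu}\int\exp\Big(-\frac{\|\x\|^2+\|\y\|^2-2\langle\y,\eta\rangle}{4t}\Big)\,d\mu_\x(\eta),
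\end{equation}
where $\mu_\x$ is a probability measure on the convex hull of $G\x$. Since $\|\eta\|\le\|\x\|$, the numerator in the exponent is nonnegative. Hence
\begin{equation}\label{eq:mono}
h_t\le c\,t^{-\nu},\qquad h_t\le(T/t)^\nu h_T\quad\text{for }0<t\le T .
\end{equation}
With $d(\x,\y)=\min_{\sigma\in G}\|\x-\sigma\y\|$ we also have \cite[Theorem 4.1]{ADzH}
\begin{equation}\label{eq:Gauss}
h_t(\x,\y)\le C\,w(B(\y,\sqrt t))^{-1}e^{-c\,d(\x,\y)^2/t}.
\end{equation}

\subsection{Dunkl--Schr\"odinger operators and dominated semigroups}

For a measurable set $\Omega\subseteq\R^N$, let $L^p(\Omega)$ consist of the functions in $L^p(dw)$ that vanish off $\Omega$.

\begin{definition}
A nonnegative self-adjoint operator $L$ in $L^2(\Omega)$ is \emph{admissible} if $K_t=e^{-tL}$ satisfies $0\le K_tf\le H_tf$ whenever $t>0$ and $0\le f\in L^2(\Omega)$.
\end{definition}

The main example has $\Omega=\R^N$ and $0\le V\in L^1_{\rm loc}(dw)$. The operator $L=-\Delta_k+V$ is the one associated with the closed, densely defined form
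\[
\mathbf Q(f,f)=\sum_j\|T_jf\|_2^2+\|V^{1/2}f\|_2^2,
\]
taken on all $f\in L^2(dw)$ for which the right side is finite. It is admissible by the Trotter formula for form sums \cite{Ka}. Another example is the Dirichlet Laplacian of any open set $\Omega$, with $k=0$; see \cite{Ou}.

Let $L$ be admissible. We put $K_tf=K_t(\mathbf 1_\Omega f)$ for functions on $\R^N$. Then $K_t$ is a semigroup of positive contractions on every $L^p(dw)$, $1\le p\le\infty$, and the operators
\[
J_t=H_t-K_t
\]
are positive. By \eqref{eq:mono}, $\|K_tf\|_2\le Ct^{-\nu/2}\|f\|_1$, and so $\ker L=\{0\}$. The functions $K_t1$ decrease in $t$, and we set
\[
\omega=\lim_{t\to\infty}K_t1,\qquad 0\le\omega\le1 .
\]
We also have
\begin{equation}\label{eq:L1}
\|f\|_1\le\liminf_{t\to0}\|K_tf\|_1,\qquad f\in L^1(\Omega).
\end{equation}
This is Fatou's lemma when $f\in L^1\cap L^2$, and it extends by density because $K_t$ is a contraction. By analyticity, $K_tf(\x)$ has a version that is continuous in $t>0$ for almost every $\x$. Suprema over $t$ may therefore be taken over the rationals.

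\section{Riesz transforms}\label{sec:riesz}

For admissible $L$, $f\in L^1(\Omega)$ and $\phi\in\mathcal S(\R^N)$, define
\begin{equation}\label{eq:Riesz}
\langle\widetilde R_jf,\phi\rangle=-\int_0^\infty\langle K_tf,T_j\phi\rangle\,\frac{dt}{\sqrt t}.
\end{equation}
For the operators considered in \cite{HL} this is the distribution defined there. The next proposition is the analogue of the construction in \cite{DP11,HL}.

\begin{proposition}\label{prop:dist}
The integral \eqref{eq:Riesz} converges absolutely, and
\[
|\langle\widetilde R_jf,\phi\rangle|\le C\|f\|_1\big(\|T_j\phi\|_\infty+\|\phi\|_2\big).
\]
In particular $\widetilde R_jf\in\mathcal S'(\R^N)$.
\end{proposition}

\begin{proof}
We may assume $f\ge0$. For $t\le1$ use $|\langle K_tf,T_j\phi\rangle|\le\|f\|_1\|T_j\phi\|_\infty$. For $t\ge1$ let $u=K_tf\ge0$. Domination and the spectral theorem give
\[
\|L_0^{1/2}u\|_2^2=\lim_{s\to0}\frac{\langle u-H_su,u\rangle}s
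\le\lim_{s\to0}\frac{\langle u-K_su,u\rangle}s=\|L^{1/2}u\|_2^2\le Ct^{-1-\nu}\|f\|_1^2 .
\]
Thus $|\langle K_tf,T_j\phi\rangle|\le Ct^{-(1+\nu)/2}\|f\|_1\|\phi\|_2$, which is integrable on $(1,\infty)$ against $dt/\sqrt t$.
\end{proof}

We write $R_j$ for $\widetilde R_j$ when $L=L_0$. The function $\chi=L_0^{-1/2}T_j\phi$ has Dunkl transform $i\xi_j\|\xi\|^{-1}\mathcal F\phi$, so $\chi\in L^2\cap L^\infty$. Fubini's theorem on the transform side gives
\begin{equation}\label{eq:Riesz0}
\langle R_jg,\phi\rangle=-\sqrt\pi\,\langle g,\chi\rangle,\qquad g\in L^1(dw).
\end{equation}
Up to a constant factor, $R_j$ is therefore the Riesz transform of \cite{ADzH}.

\section{Statement of the results}\label{sec:results}

For admissible $L$, the space $H^1_L$ consists of the $f\in L^1(\Omega)$ with $\|f\|_{H^1_L}=\|\sup_t|K_tf|\|_1<\infty$. We write $H^1_0$ for $H^1_{L_0}$. As usual, $\widetilde R_jf\in L^1(dw)$ means that this distribution on $\R^N$ is given by an integrable function.

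\begin{theorem}\label{thm:main}
Let $L=-\Delta_k+V$ with $0\le V\in L^1_{\rm loc}(dw)$, or more generally let $L$ be admissible. A function $f\in L^1(\Omega)$ lies in $H^1_L$ if and only if $\widetilde R_jf\in L^1(dw)$ for $j=1,\dots,N$. In that case
\[
C^{-1}\|f\|_{H^1_L}\le\|f\|_1+\sum_{j=1}^N\|\widetilde R_jf\|_1\le C\|f\|_{H^1_L},
\]
where $C$ depends only on $N$, $R$ and $k$.
\end{theorem}

We deduce this from a comparison theorem. For $f\in L^1(\Omega)$ put
\begin{equation}\label{eq:S}
Sf=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty J_uK_sf\,\frac{du}{u^{3/2}}\frac{ds}{s^{1/2}},\qquad Af=f-Sf .
\end{equation}
Formally $S=(L^{1/2}-L_0^{1/2})L^{-1/2}$ and $A=L_0^{1/2}L^{-1/2}$.

\begin{theorem}\label{thm:comp}
Let $L$ be admissible and $f\in L^1(\Omega)$. The integral in \eqref{eq:S} converges absolutely in $L^1(dw)$, and
\begin{align}
\|Sf\|_1&\le\int|f|(1-\omega)\,dw,\label{eq:Sbound}\\
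\widetilde R_jf&=R_jAf,\label{eq:factor}\\
\Big\|\sup_{t>0}|K_tf-H_tAf|\Big\|_1&\le C\int|f|(1-\omega)\,dw,\label{eq:comp}
\end{align}
where $C$ depends only on $\mathbf N$.
\end{theorem}

The bound on $S$ and the factorization are essentially those of \cite{Dz,Mu}. The new assertion is \eqref{eq:comp}.

\begin{corollary}\label{cor}
Let $L$ be admissible.
\begin{enumerate}
\item[(a)] The bounded linear functionals on $H^1_L$ are exactly the maps
$f\mapsto\langle f,b_0\rangle+\sum_j\langle\widetilde R_jf,b_j\rangle$ with $b_0,\dots,b_N\in L^\infty(dw)$.
\item[(b)] If $\omega\ge\delta>0$ almost everywhere on $\R^N$, then $A$ is an isomorphism of $H^1_L$ onto $H^1_0$.
\end{enumerate}
\end{corollary}

For $k=0$ and Green bounded potentials, part (b) is the theorem of \cite{DZ14}. Our last result concerns $p<1$.

\begin{theorem}\label{thm:Hp}
Let $k=0$, $0\le V\in L^1_{\rm loc}(\R^N)$ and $N/(N+1)<p\le1$. There is $C$ such that for all $f\in L^2(\R^N)$
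\[
C^{-1}\Big\|\sup_{t>0}|K_tf|\Big\|_p\le\|f\|_p+\|\nabla L^{-1/2}f\|_p\le C\Big\|\sup_{t>0}|K_tf|\Big\|_p .
\]
\end{theorem}

The right inequality is known \cite{JY}, and we prove the left one. We do not treat $p<1$ when $k\ne0$. For $V=0$ the statement holds for all $p>(N-1)/N$, and we do not know whether that larger range persists for every $V$.

\section{Kernel estimates}

Inequalities between operators are understood on nonnegative functions. We first show that $J_t$ inherits the Harnack inequality \eqref{eq:mono}.

\begin{lemma}\label{lem:Harnack}
If $0<t\le T$, then $J_t\le2(2T/t)^\nu J_T$.
\end{lemma}

\begin{proof}
Let $a=t/2$ and $b=T-a\ge a$. By domination and \eqref{eq:mono},
\[
J_t=J_aH_a+K_aJ_a\le J_aH_a+H_aJ_a\le(b/a)^\nu(J_aH_b+H_bJ_a).
\]
Now $J_aH_b=H_T-K_aH_b\le H_T-K_aK_b=J_T$, and likewise $H_bJ_a\le J_T$.
\end{proof}

The next lemma is a form of Duhamel's formula in which $V$ does not appear. For a Schr\"odinger operator one should think of $W_s(u)$ as $H_u(VK_sf)$.

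\begin{lemma}\label{lem:W}
Let $0\le f\in L^1(\Omega)\cap L^2(\Omega)$. For $s,u>0$ put
\[
W_s(u)=H_uLK_sf-L_0H_uK_sf\in L^2(dw).
\]
Then $W_s(u)\ge0$ and $W_s(u+u')=H_{u'}W_s(u)$. The quantity $m(s)=\|W_s(u)\|_1$ does not depend on $u$, and
\begin{align}
\int_a^rW_s(r-s)\,ds&=J_{r-a}K_af\qquad(0\le a<r),\label{eq:Duhamel}\\
\int_0^\infty m(s)\,ds&=\int f(1-\omega)\,dw .\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Both semigroups are analytic, so $W_s(u)$ is continuous in $(s,u)$ with values in $L^2(dw)$. We fix a jointly measurable version of it. The identity $W_s(u+u')=H_{u'}W_s(u)$ is clear.

The map $s\mapsto H_{r-s}K_sf$ is continuous from $[0,r]$ to $L^2(dw)$, and on $(0,r)$ its derivative is $-W_s(r-s)$. It is nonincreasing, because for $s<s'$
\[
H_{r-s}K_sf-H_{r-s'}K_{s'}f=H_{r-s'}J_{s'-s}K_sf\ge0 .
\]
Hence $W_s(u)\ge0$. Integrating the derivative over compact subintervals of $(a,r)$ and using monotone convergence gives \eqref{eq:Duhamel}.

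The operators $H_{u'}$ preserve integrals of nonnegative functions, so $m(s)\in[0,\infty]$ is independent of $u$. Integrating \eqref{eq:Duhamel} with $a=0$ over $\R^N$ gives $\int_0^rm(s)\,ds=\int f(1-K_r1)\,dw$. Let $r\to\infty$.
\end{proof}

\section{The Hardy space of the Dunkl Laplacian}

\begin{proposition}\label{prop:free}
A function $g\in L^1(dw)$ lies in $H^1_0$ if and only if all $R_jg$ lie in $L^1(dw)$. Moreover, $\|g\|_{H^1_0}\asymp\|g\|_1+\sum_j\|R_jg\|_1$.
\end{proposition}

\begin{proof}
The statement is proved in \cite[Section 2]{ADzH} with the nontangential maximal function $\sup_{\|\x-\y\|^2<t}|H_tg(\y)|$ in place of $g^*=\sup_t|H_tg|$. The two have comparable $L^1$ norms by a standard argument (compare \cite{ST}), which we include.

Put $\Lambda_t(\x,\y)=1+d(\x,\y)/\sqrt t$, $\beta=\mathbf N+1$, and $\mathcal M_GF(\x)=\sum_{\sigma\in G}\mathcal MF(\sigma\x)$. We have $\Lambda_t(\x,\z)\le\Lambda_t(\x,\y)\Lambda_t(\y,\z)$. So \eqref{eq:Gauss} gives, for $F\ge0$,
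\begin{equation}\label{eq:Peetre}
\begin{split}
\Lambda_t(\x,\y)^{-2\beta}\int h_t(\y,\z)\Lambda_t(\x,\z)^\beta F(\z)\,dw(\z)
&\le C\int\frac{F(\z)\,dw(\z)}{w(B(\z,\sqrt t))\Lambda_t(\x,\z)^\beta}\\
&\le C\mathcal M_GF(\x).
\end{split}
\end{equation}
The last step follows from \eqref{eq:growth} on splitting into the sets where $\Lambda_t(\x,\z)\asymp2^i$.

Let $g^{**}(\x)=\sup_{t,\y}\Lambda_t(\x,\y)^{-2\beta}|H_tg(\y)|$. Taking $F=|g|$ in \eqref{eq:Peetre} shows that $g^{**}<\infty$ almost everywhere. Next use $H_{2t}g=H_tH_tg$ and
\[
|H_tg(\z)|\le g^{**}(\x)^{1/2}\Lambda_t(\x,\z)^\beta g^*(\z)^{1/2}.
\]
Then \eqref{eq:Peetre} yields $g^{**}\le C(g^{**})^{1/2}\mathcal M_G\sqrt{g^*}$. Since $\mathcal M_G$ is bounded on $L^2(dw)$, we get $\|g^{**}\|_1\le C\|g^*\|_1$. Finally, the nontangential maximal function is at most $4^\beta g^{**}$.
\end{proof}

\section{Auxiliary lemmas}

Let $\rho$ be the probability measure on $(0,\infty)$ given by
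\[
d\rho(\theta)=\frac{d\theta}{\pi\sqrt\theta\,(1+\theta)} .
\]

\begin{lemma}\label{lem:S}
With $f$ and $W_s$ as in Lemma~\ref{lem:W},
\[
Sf=\int_0^\infty\!\!\int_0^\infty W_s(\theta s)\,d\rho(\theta)\,ds,\qquad\|Sf\|_1=\int f(1-\omega)\,dw .
\]
\end{lemma}

\begin{proof}
Rename the variable $s$ in \eqref{eq:S} as $a$, and put $r=a+u$. By \eqref{eq:Duhamel} and Tonelli's theorem,
\[
Sf=\frac1{2\pi}\int_0^\infty\!\!\int_0^rW_s(r-s)\Big(\int_0^s\frac{da}{a^{1/2}(r-a)^{3/2}}\Big)ds\,dr .
\]
The inner integral equals $\frac2r\big(\frac s{r-s}\big)^{1/2}$. The substitution $r=(1+\theta)s$ gives the first formula. The second follows from \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:max}
Let $W(u)$, $u>0$, be nonnegative functions with $W(u+u')=H_{u'}W(u)$ and $\|W(u)\|_1=m<\infty$. Then for all $s,\theta>0$
\[
\Big\|\sup_{t>0}\big|W(t+\theta s)-\mathbf 1_{\{t\ge2s\}}W(t-s)\big|\Big\|_1\le Cm\,(1+|\log\theta|),
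\]
where $C$ depends only on $\nu$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:mono} to $W(u)=H_{u-\varepsilon}W(\varepsilon)$ and let $\varepsilon\to0$. This gives
\begin{equation}\label{eq:Wmono}
W(u)\le(u'/u)^\nu W(u'),\qquad 0<u\le u'.
\end{equation}

For $t<2s$ the number $t+\theta s$ lies in $[\theta s,(2+\theta)s]$. This interval is covered by at most $1+\log_2(1+2/\theta)$ intervals $[a,2a]$, and on each of them $W(\cdot)\le2^\nu W(2a)$. So these values of $t$ contribute at most $2^\nu m\,(1+\log_2(1+2/\theta))$.

For $t\ge2s$ put $r=t-s\ge s$ and $b=(1+\theta)s$. We must estimate $W(r+b)-W(r)$. Let $a_i=2^{i-1}s$ for $i\ge0$. If $2a_i\le r\le4a_i$, then by \eqref{eq:mono}
\[
|W(r+b)-W(r)|=\big|H_{r-a_i}\big(W(a_i+b)-W(a_i)\big)\big|\le3^\nu H_{3a_i}|W(a_i+b)-W(a_i)| .
\]
The functions $W(a)$ and $W(a+b)$ have equal integrals. Hence, by \eqref{eq:Wmono},
\[
\begin{split}
\|W(a+b)-W(a)\|_1&=2\big\|(W(a)-W(a+b))_+\big\|_1\\
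&\le2m\big(1-(1+b/a)^{-\nu}\big)\le2m\min\{1,\nu b/a\}.
\end{split}
\]
So these values of $t$ contribute at most
\[
2\cdot3^\nu m\sum_{i\ge0}\min\{1,2^{1-i}\nu(1+\theta)\}\le Cm\log(2+\theta).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:comp}}\label{sec:proof}

\subsection{The operator $A$}

Lemma~\ref{lem:S} and monotone convergence, applied to $\min\{f_\pm,n\}$, give the absolute convergence of \eqref{eq:S} and the bound \eqref{eq:Sbound}. In particular $\|Af\|_1\le2\|f\|_1$.

Tested against $\phi$, both sides of \eqref{eq:factor} depend continuously on $f\in L^1(\Omega)$, by Proposition~\ref{prop:dist}. So we may assume that $f\in L^2(\Omega)$ as well. Let $\chi=L_0^{-1/2}T_j\phi$. Write $J_u=(I-K_u)-(I-H_u)$ and use
\[
\sqrt\lambda=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-u\lambda})\,\frac{du}{u^{3/2}} .
\]
For every $s>0$ the spectral theorem gives
\[
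\frac1{2\sqrt\pi}\int_0^\infty\langle J_uK_sf,\chi\rangle\frac{du}{u^{3/2}}
=\langle L^{1/2}K_sf,\chi\rangle-\langle K_sf,T_j\phi\rangle .
\]
Integrate this over $(\varepsilon,1/\varepsilon)$ against $ds/\sqrt{\pi s}$ and let $\varepsilon\to0$. The left side tends to $\langle Sf,\chi\rangle$, because $\chi$ is bounded. The first term on the right tends to $\langle f,\chi\rangle$, because $\ker L=\{0\}$. Thus
\[
\langle Sf,\chi\rangle=\langle f,\chi\rangle+\pi^{-1/2}\langle\widetilde R_jf,\phi\rangle .
\]
By \eqref{eq:Riesz0} this is \eqref{eq:factor}.

\subsection{Proof of the comparison inequality}

It suffices to prove \eqref{eq:comp} with $t$ restricted to an arbitrary finite set. Each operator $K_t-H_tA$ is bounded on $L^1$. By linearity and density we may therefore take $0\le f\in L^1(\Omega)\cap L^2(\Omega)$.

We have $K_tf-H_tAf=H_tSf-J_tf$. By Lemma~\ref{lem:S} and \eqref{eq:Duhamel}, this equals $E_t-E_t'$, where
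\begin{align*}
E_t&=\int_0^\infty\!\!\int_0^\infty\big[W_s(t+\theta s)-\mathbf 1_{\{t\ge2s\}}W_s(t-s)\big]\,d\rho(\theta)\,ds,\\
E_t'&=\int_{t/2}^tW_s(t-s)\,ds .
\end{align*}
By \eqref{eq:mass}, $m(s)<\infty$ for almost every $s$. Since $\int|\log\theta|\,d\rho(\theta)<\infty$, Lemma~\ref{lem:max} gives
\[
\Big\|\sup_t|E_t|\Big\|_1\le C\int_0^\infty m(s)\,ds .
\]

To estimate $E_t'$, let $a=2^i$ with $i\in\mathbb Z$, and let $2a\le t\le4a$. By \eqref{eq:Duhamel} and Lemma~\ref{lem:Harnack},
\[
0\le E_t'\le\int_a^tW_s(t-s)\,ds=J_{t-a}K_af\le2\cdot6^\nu J_{3a}K_af .
\]
The last function does not depend on $t$. By \eqref{eq:Duhamel} again, $\|J_{3a}K_af\|_1=\int_a^{4a}m(s)\,ds$. Summing over $i$, we obtain
\[
\Big\|\sup_tE_t'\Big\|_1\le4\cdot6^\nu\int_0^\infty m(s)\,ds .
\]
Together with \eqref{eq:mass}, the two estimates prove \eqref{eq:comp}. This completes the proof of Theorem~\ref{thm:comp}.

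\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

Let $f\in L^1(\Omega)$, and suppose that every $\widetilde R_jf$ is integrable. Then $Af\in L^1(dw)$, and $R_jAf\in L^1(dw)$ by \eqref{eq:factor}. From \eqref{eq:comp} and Proposition~\ref{prop:free} we get
\[
\|f\|_{H^1_L}\le\|Af\|_{H^1_0}+C\|f\|_1\le C\Big(\|f\|_1+\sum_j\|\widetilde R_jf\|_1\Big).
\]
Conversely, let $f\in H^1_L$. By \eqref{eq:L1}, $\|f\|_1\le\|f\|_{H^1_L}$, and so \eqref{eq:comp} gives $\|Af\|_{H^1_0}\le C\|f\|_{H^1_L}$. By Proposition~\ref{prop:free} and \eqref{eq:factor}, each $\widetilde R_jf$ is integrable, with norm at most $C\|f\|_{H^1_L}$. None of the constants depends on $L$. Theorem~\ref{thm:main} is proved.

The map $f\mapsto(f,\widetilde R_1f,\dots,\widetilde R_Nf)$ therefore embeds $H^1_L$ isomorphically in $L^1(dw)^{N+1}$. The Hahn--Banach theorem gives Corollary~\ref{cor}(a). In (b), $\Omega$ has full measure and $\|S\|_{L^1\to L^1}\le1-\delta$. So $A$ is invertible on $L^1(dw)$, with $\|f\|_1\le\delta^{-1}\|Af\|_1$, and the claim follows from \eqref{eq:comp}. \qed

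\section{Proof of Theorem \ref{thm:Hp}}\label{sec:Hp}

In this section $k=0$, $0\le V\in L^1_{\rm loc}(\R^N)$, and
\[
q=\frac N{N+1}<p\le1,\qquad P_t=e^{-t\sqrt{L_0}},\qquad P^L_t=e^{-t\sqrt L}.
\]
The operators $\nabla L^{-1/2}$ and $L_0^{1/2}L^{-1/2}$ extend from the dense range of $L^{1/2}$ to contractions on $L^2$. We use two results of Jiang and Yang \cite[Section 6]{JY}, which for $p=1$ go back to \cite{HLMMY}. For $f\in L^2$,
\begin{equation}\label{eq:JY}
\|\nabla L^{-1/2}f\|_p\le C\Big\|\sup_t|K_tf|\Big\|_p,\qquad
\Big\|\sup_t|K_tf|\Big\|_p\le C\Big\|\sup_t|P^L_tf|\Big\|_p .
\end{equation}
Since $|f|\le\sup_t|K_tf|$ almost everywhere, the first of these gives the right inequality of the theorem.

\subsection{A pointwise comparison}

The following lemma is in the spirit of Kato's inequality.

\begin{lemma}\label{lem:point}
Let $f\in L^2$ and $g=L_0^{1/2}L^{-1/2}f$. There is $b\in L^2$ such that, almost everywhere, $|\nabla L_0^{-1/2}b|\le|\nabla L^{-1/2}f|$ and
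\begin{equation}\label{eq:point}
\Big|\frac1t\int_0^t(P^L_sf-P_sg)\,ds\Big|\le|f|-b\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
First let $f=L^{1/2}v$, so that $v\in W^{1,2}(\R^N)$ and $g=L_0^{1/2}v$. Put $b=L_0^{1/2}|v|$. Then $|\nabla L_0^{-1/2}b|=\big|\nabla|v|\big|=|\nabla v|$.

The left side of \eqref{eq:point} equals $t^{-1}|P_tv-P^L_tv|$. By subordination it is at most
\[
Z_t=t^{-1}(P_t-P^L_t)|v|=\frac1{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}J_s|v|\,\frac{ds}{s^{3/2}},
\]
and $Z_t$ is nonincreasing in $t$. For $0<\tau<t$ we use $|P_\tau^Lv|\le P_\tau^L|v|$ to get
\[
Z_t\le Z_\tau\le\frac{P_\tau|v|-|v|}\tau+\frac{|v-P^L_\tau v|}\tau .
\]
As $\tau\to0$, the right side converges in $L^2$ to $|f|-b$.

For general $f$, choose $f_n=L^{1/2}v_n\to f$ in $L^2$. Then $g_n\to g$ in $L^2$ and $\|b_n\|_2\le\|f_n\|_2$. Both inequalities pass to a weak limit $b$ of a subsequence of $(b_n)$.
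\end{proof}

\subsection{A one-sided inequality for the classical Riesz transforms}

Lemma~\ref{lem:point} bounds $b$ only from above. To control its negative part we use the subharmonicity method of \cite{SW}, with a different function in place of a power of the modulus. Let
\[
\ell=\{(\lambda,0)\in\R\times\R^N:\lambda\ge0\}.
\]

\begin{lemma}\label{lem:phi}
There is a continuous function $\varphi\ge0$ on $\R^{1+N}$, smooth off $\ell$, with $\varphi(0)=0$ and
\begin{equation}\label{eq:phi}
\varphi(\xi)\asymp|\xi|^{q-1}\dist(\xi,\ell)\qquad(\xi\ne0),
\end{equation}
such that $\tr(M\,\nabla^2\varphi(\xi)\,M)\ge0$ for all $\xi\notin\ell$ and all real symmetric matrices $M$ of trace zero.
\end{lemma}

\begin{proof}
Let $\Gamma(X)=X_0|X|^{-N-1}$ on the half-space $X_0>0$. Write $X=r(c,s\vartheta)$ with $c>0$, $s\ge0$, $c^2+s^2=1$ and $|\vartheta|=1$. Then
\[
\nabla\Gamma(X)=r^{-N-1}\big(s^2-Nc^2,\,-(N+1)cs\,\vartheta\big).
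\]
As $s$ runs through $(0,1)$, the quantity $s/c-Nc/s$ increases from $-\infty$ to $\infty$. Hence $\nabla\Gamma$ is a bijection of the half-space onto $\R^{1+N}\setminus\ell$.

Let $r=1$, and take an orthonormal basis beginning with vectors $X,Y$ such that $(1,0)=cX+sY$. In this basis
\[
-\frac{\nabla^2\Gamma(X)}{N+1}=\begin{pmatrix}-Nc&s\\ s&c\end{pmatrix}\oplus cI_{N-1}.
\]
The $2\times2$ block has negative determinant, and the total trace is zero. So at every point $-\nabla^2\Gamma$ has eigenvalues $-a_0,a_1,\dots,a_N$, with all $a_i>0$ and $a_0=a_1+\dots+a_N$. In particular $\nabla\Gamma$ is a diffeomorphism.

Define $\varphi(\nabla\Gamma(X))=\Gamma(X)$, and $\varphi=0$ on $\ell$. This function is homogeneous of degree $q$. For $r=1$ we have $|\nabla\Gamma|\asymp1$ and $\dist(\nabla\Gamma,\ell)\asymp c=\Gamma$. This gives \eqref{eq:phi} and the continuity of $\varphi$.

Differentiate the definition of $\varphi$ and use Euler's relation $\nabla^2\Gamma(X)X=-(N+1)\nabla\Gamma(X)$. We find $\nabla\varphi(\nabla\Gamma(X))=-X/(N+1)$, and hence $(N+1)\nabla^2\varphi=(-\nabla^2\Gamma)^{-1}$. In an eigenbasis of this matrix,
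\[
(N+1)\tr(M\,\nabla^2\varphi\,M)=\sum_{i=1}^N\sum_{j=0}^N\frac{M_{ij}^2}{a_i}-\sum_{j=0}^N\frac{M_{0j}^2}{a_0}.
\]
For $j\ge1$ we have $M_{0j}^2/a_0\le M_{j0}^2/a_j$. By the Cauchy--Schwarz inequality,
\[
M_{00}^2=\Big(\sum_{i\ge1}M_{ii}\Big)^2\le a_0\sum_{i\ge1}\frac{M_{ii}^2}{a_i}.
\]
The trace is therefore nonnegative.
\end{proof}

\begin{lemma}\label{lem:onesided}
Let $b\in L^2$ be real, and put $a=b_++|\nabla L_0^{-1/2}b|$. Then
\[
\|b\|_p\le\Big\|\sup_t|P_tb|\Big\|_p\le C\|a\|_p .
\]
\end{lemma}

\begin{proof}
Assume $\|a\|_p<\infty$. Let $F=(F_0,F')=(-P_tb,\,P_t\nabla L_0^{-1/2}b)$ and $F^*=\sup_t|F|\in L^2$. The components of $F$ are harmonic in $(t,\x)$, and its Jacobian matrix $M$ is symmetric with trace zero. Where $F\notin\ell$,
\[
\Delta_{t,\x}\,\varphi(F)=\tr(M\,\nabla^2\varphi(F)\,M)\ge0 .
\]
At all other points $\varphi(F)$ takes its minimum value $0$. Thus $\varphi(F)$ is subharmonic.

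On each half-space $t\ge\varepsilon$ this function tends to $0$ at infinity. The maximum principle gives $\varphi(F(t+\varepsilon,\cdot))\le P_t[\varphi(F(\varepsilon,\cdot))]$. We may let $\varepsilon\to0$, because $\varphi(F)\le C(F^*)^q\in L^{2/q}$. On the boundary, \eqref{eq:phi} gives $\varphi(F)\le C\dist(F,\ell)^q\le Ca^q$. Hence $\varphi(F)\le C\mathcal M(a^q)$ on the whole half-space. Using \eqref{eq:phi} once more,
\begin{equation}\label{eq:Fprime}
\sup_t|F'|\le\sup_t\dist(F,\ell)\le C\,\mathcal M(a^q)\,(F^*)^{1-q}.
\end{equation}

The classical Riesz transforms are bounded on $H^r(\R^N)$ \cite{FS}, uniformly for $p\le r\le2$ by interpolation. Since $b=-\sum_j(\partial_jL_0^{-1/2})^2b$, it follows that $\|F^*\|_r\le C\|\sup_t|F'|\|_r$ for these $r$, with $C$ independent of $r$.

Put $r_0=2$ and $1/r_{n+1}=q/p+(1-q)/r_n$, so that $r_n$ decreases to $p$. We apply \eqref{eq:Fprime}, H\"older's inequality, and the boundedness of $\mathcal M$ on $L^{p/q}$. They give
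\[
\|F^*\|_{r_{n+1}}\le C\|a\|_p^q\,\|F^*\|_{r_n}^{1-q}.
\]
As $\|F^*\|_{r_0}<\infty$, iteration yields $\limsup_n\|F^*\|_{r_n}\le C^{1/q}\|a\|_p$. Fatou's lemma finishes the proof.
\end{proof}

The range $p>q$ is sharp in this lemma. Indeed, let $b=L_0^{1/2}\psi$ with $0\le\psi\in C_c^\infty$, $\psi\ne0$. Then $a$ is bounded and compactly supported, while $|b|\asymp\|\x\|^{-N-1}$ at infinity.

\subsection{Proof of the left inequality}

Let $f\in L^2$ and assume that $\mathcal N=\|f\|_p+\|\nabla L^{-1/2}f\|_p$ is finite. Take $g$ and $b$ from Lemma~\ref{lem:point}. By \eqref{eq:point} we have $b_+\le|f|$, so Lemma~\ref{lem:onesided} gives $\|b\|_p\le C\mathcal N$.

Letting $t\to0$ in \eqref{eq:point} gives $|g|\le2|f|+|b|$. Also $\nabla L_0^{-1/2}g=\nabla L^{-1/2}f$. Applying Lemma~\ref{lem:onesided} to $g$, we get $\|\sup_t|P_tg|\|_p\le C\mathcal N$. Now put $u(t,\x)=P^L_tf(\x)$. By \eqref{eq:point},
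\begin{equation}\label{eq:Phi}
\Phi=\sup_{t>0}\Big|\frac1t\int_0^tu(s,\cdot)\,ds\Big|\qquad\text{satisfies}\qquad\|\Phi\|_p\le C\mathcal N .
\end{equation}

It remains to remove the average in time. Weak solutions of $\Delta_{t,\x}Y=VY$ satisfy Caccioppoli's inequality. They also satisfy, for every $\gamma>0$, the local bound
\[
\operatorname*{ess\,sup}_{\mathcal B}|Y|\le C_\gamma\Big(\frac1{|2\mathcal B|}\int_{2\mathcal B}|Y|^\gamma\Big)^{1/\gamma}
\]
on balls $\mathcal B$ whose doubles lie in the domain; see \cite[Chapter 8]{HLMMY}.

For $0<h\le t$ let $Y(\tau,\y)=\int_\tau^{\tau+h}u(s,\y)\,ds$. Both $Y$ and $\partial_\tau Y=u(\tau+h,\cdot)-u(\tau,\cdot)$ are $P^L_\tau$-extensions of $L^2$ functions, so both are weak solutions. On the ball $\mathcal B$ with centre $(t,\x)$ and radius $t/2$ we have $|Y(\tau,\y)|\le4t\,\Phi(\y)$. Apply in turn, on smaller concentric balls, the local bound for $\partial_\tau Y$ with $\gamma=2$, Caccioppoli's inequality, and the local bound for $Y$ with $\gamma=q$. The result is
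\[
|u(t+h,\x)-u(t,\x)|\le\frac Ct\Big(\frac1{|\mathcal B|}\int_{\mathcal B}|Y|^q\Big)^{1/q}\le C\mathcal M(\Phi^q)(\x)^{1/q}.
\]
For almost every $\x$ the function $u(\cdot,\x)$ is continuous, so this holds for all such $t$ and $h$ outside a single null set of points $\x$.

Average over $h\in(0,t)$ and use $\big|t^{-1}\int_t^{2t}u(s,\cdot)\,ds\big|\le3\Phi$. We obtain
\[
\sup_t|P^L_tf|\le3\Phi+C\mathcal M(\Phi^q)^{1/q}.
\]
Since $p>q$, the maximal theorem and \eqref{eq:Phi} give $\|\sup_t|P^L_tf|\|_p\le C\mathcal N$. The second estimate in \eqref{eq:JY} completes the proof of Theorem~\ref{thm:Hp}. \qed

\end{document}
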